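# Cut-Elimination for Quantitative Linear Logic via a Single Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the calculi $p$QLL of Capucci, Atkey, Grellois, Daggitt and Komendantskaya, every proof has a real-valued validity, and cut-elimination must not decrease it. We give a short proof of their cut-elimination theorem in which no proof is rewritten. A recursion on sequents computes the best cut-free validity, and one induction on size shows that this function satisfies the inequality expressed by the cut rule. The argument yields more than the original statement: each sequent has a cut-free proof, computable in rational arithmetic, that is optimal for all $0<p\le\infty$ at once. The same method gives a direct proof of their adequacy theorem for neuro-symbolic losses.

## 1 Introduction

A differentiable logic compiles a specification into a loss on which a neural network can be trained. To give the values of this loss a logical meaning, Capucci et al. [3] introduced **Quantitative Linear Logic**, a family of calculi $p$QLL indexed by a hardness $p$. Each proof has a *validity* in $[0,\infty]$, and the *provability* of a sequent is the supremum of the validities of its proofs.

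Their central proof-theoretic result is **cut-elimination** [3, Theorem 4.1]: removing the cut rule leaves provability unchanged, and cuts can be removed effectively. Their main application is **adequacy** [3, §6.3]: the loss of a specification is the negative logarithm of its provability in a suitable theory.

### 1.1 The problem

The proof of cut-elimination in [3, Appendix B] constructs a rewriting system on proofs, with eighteen cases and a further dual family. It checks that no rewrite lowers validity, and it argues termination with a lexicographic measure of four components.

The last step is delicate. Commuting a cut past an additive rule produces two cuts of the same rank, so the measure as printed does not decrease there. Effectiveness also needs care, since one rewrite branches on a comparison of two real numbers that depend on $p$.

### 1.2 Our contribution: bounding proofs instead of rewriting them

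The theorem concerns only the best validity that a sequent can have. So it is enough to exhibit **a function on sequents that bounds all proofs and is attained by cut-free ones**. The paper is organised around this idea.

1. Section 2 collects the arithmetic, and Section 3 recalls the calculus. Changing $p$ rescales all validities by one monotone map, so cut-elimination reduces to $p=1$.
2. Section 4 defines the function by recursion and proves that it satisfies the cut inequality (Lemma 4.2). The induction is on one natural number. A single case replaces all the commutations, and no reduction strategy or termination argument for rewriting is needed. Attainment of provability and its convergence as $p\to\infty$, proved separately in [3], follow immediately.
3. Section 5 proves adequacy with a second such function, given by a closed formula.

We use definitions from [3], but none of its results.

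### 1.3 Related work

**Quantitative Linear Logic.** The only other proof of the theorem that we know of is the Rocq formalisation of Bailitis et al. [1]. We rely on its description in [3, §4.1], according to which it follows Laurent's formalised proof for linear logic [7] and adds an argument that validity does not decrease.

Several of our ingredients come from [3]. Lemma 2.1 is their Lemma A.3, with a shorter proof. They observe that the algebras for finite $p$ are isomorphic. Their decidability proof uses the finiteness of cut-free search, which they combine with cut-elimination after proving it. The attainment half of Theorem 5.1 is essentially their induction on formulae.

**Cut-elimination without contraction.** Induction on the total size of a cut goes back to Lambek [5]. The uniform treatment of side formulae by substitution is the idea behind Belnap's conditions [2]. One-sided sequents for linear logic are Girard's [4], and our principal cases are the numerical counterparts of the usual ones. Lang et al. [6] prove cut admissibility for a different calculus with numerical labels, by tracking costs through the standard reductions. What we add is the passage from proofs to a recursively defined optimum, and its uniformity in $p$.

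## 2 The positive reals

We work in $[0,\infty]$. Juxtaposition denotes multiplication, with $0\cdot\infty=0$. We write $x^*=1/x$, with $0^*=\infty$ and $\infty^*=0$. For $0<p\le\infty$, put

$$x\oplus^p y=(x^p+y^p)^{1/p},\qquad x\oplus^{-p}y=(x^*\oplus^p y^*)^*,\qquad x\otimes^* y=(x^*y^*)^*,$$

where $\oplus^\infty$ is $\max$. These operations and multiplication are commutative, associative and monotone. We use two laws, **duality** and **homogeneity**:

$$xy\le 1\iff x\le y^*, \tag{D}$$

$$z\,(x\oplus^{\pm p}y)=zx\oplus^{\pm p}zy. \tag{H}$$

Law (D) is immediate in each of the cases $y=0$, $0<y<\infty$ and $y=\infty$. Law (H) is clear for $z<\infty$. For $z=\infty$, both sides lie in $\{0,\infty\}$ and vanish together, because $x\oplus^p y$ is zero exactly when both arguments are, and $x\oplus^{-p}y$ is zero exactly when at least one is.

**Lemma 2.1 (Mediant inequality).** *If $ac\le m$ and $bd\le m$, then $(a\oplus^p b)(c\oplus^{-p}d)\le m$.*

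*Proof.* Assume $m<\infty$ and take any real $t>m$. By (D), $a/t\le c^*$ and $b/t\le d^*$. By (H),

$$(a\oplus^p b)/t\le c^*\oplus^p d^*=(c\oplus^{-p}d)^*.$$

By (D) again, $(a\oplus^p b)(c\oplus^{-p}d)\le t$. Let $t$ decrease to $m$. ∎

### 2.1 Changing the hardness

Define $h_p:[0,\infty]\to[0,\infty]$ by

$$h_p(0)=0,\qquad h_p(\infty)=\infty,\qquad h_p(x)=x^{1/p}\quad(0<x<\infty),$$

where $1/\infty=0$. Thus $h_\infty$ sends every finite positive number to $1$.

For every $p$, including $\infty$, the map $h_p$ is monotone, fixes $0,1,\infty$, commutes with multiplication and inversion, and satisfies $h_p(x+y)=h_p(x)\oplus^p h_p(y)$. It therefore also carries $\oplus^{-1}$ to $\oplus^{-p}$.

## 3 The calculus

### 3.1 Definitions

**Formulae** are built from literals $a,a^\perp$ and constants $\mathbf 1,\bot,\top$ by the connectives $\otimes,⅋,\lor,\land$. **Negation** $A^\perp$ is the involution on formulae that fixes $\mathbf 1$ and exchanges $a$ with $a^\perp$, $\bot$ with $\top$, $\otimes$ with $⅋$, and $\lor$ with $\land$.

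A **sequent** is a finite multiset of formulae. The **size** $s(-)$ of a formula or sequent counts its occurrences of literals, constants and connectives. In particular $s(A^\perp)=s(A)$.

Table 1 gives the rules. Each rule has a **value**, which is a monotone function of numbers $x,y$ attached to its premises. The formula occurrences in $\Gamma$ and $\Delta$ are the **side formulae** of the rule. In particular, every formula in the conclusion of EFQ or MIX is a side formula.

| Rule | Premises | Conclusion | Value | Rules of [3] |
|---|---|---|---|---|
| AX | none | $A,A^\perp$ | $1$ | AX |
| EMP | none | $\varnothing$ | $1$ | EMP |
| EFQ | none | $\Gamma$ | $0$ | EFQ |
| MIX | $\Gamma$ and $\Delta$ | $\Gamma,\Delta$ | $xy$ | MIX |
| CUT | $\Gamma,A$ and $\Delta,A^\perp$ | $\Gamma,\Delta$ | $xy$ | CUT |
| $\mathbf 1$ | none | $\mathbf 1$ | $1$ | $\mathbf 1_R,\ \mathbf 1_L$ |
| $\top$ | none | $\Gamma,\top$ | $\infty$ | $\top_R,\ \bot_L$ |
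| $\otimes$ | $\Gamma,A$ and $\Delta,B$ | $\Gamma,\Delta,A\otimes B$ | $xy$ | $\otimes_R,\ ⅋_L$ |
| $⅋$ | $\Gamma,A,B$ | $\Gamma,A\,⅋\,B$ | $x$ | $⅋_R,\ \otimes_L$ |
| $\lor$ | $\Gamma,A$ and $\Gamma,B$ | $\Gamma,A\lor B$ | $x\oplus^p y$ | $\lor_R,\ \land_L$ |
| $\land$ | $\Gamma,A$ and $\Gamma,B$ | $\Gamma,A\land B$ | $x\oplus^{-p}y$ | $\land_R,\ \lor_L$ |

**Table 1.** *The calculus $p$QLL in one-sided form.*

A **proof** is a finite tree of rule instances. Its **validity** $|\pi|_p$ is computed from the leaves to the root using the values of the rules. The **provability** $|\Sigma|_p$ of a sequent $\Sigma$ is the supremum of the validities of its proofs. The trees themselves do not depend on $p$, and §2.1 gives, by induction on $\pi$,

$$|\pi|_p=h_p(|\pi|_1). \tag{1}$$

A function $W$ from sequents to $[0,\infty]$ **respects** a rule instance if the value of the instance, evaluated at $W$ of its premises, is at most $W$ of its conclusion. Since values are monotone, induction on $\pi$ shows:

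$$\text{if $W$ respects all rule instances, then } |\pi|_p\le W(\Sigma)\text{ for every proof $\pi$ of $\Sigma$.} \tag{2}$$

### 3.2 Two-sided sequents

The calculus in [3] has sequents $\Gamma\vdash\Delta$. Its rules are those named in the last column of Table 1, together with two *duality rules*, which move a formula across the turnstile and negate it without changing validity.

Replacing $\Gamma\vdash\Delta$ by $\Gamma^\perp,\Delta$ turns each named rule into its row of the table, and turns the duality rules into identities. Conversely, each row is a rule of [3] with empty antecedents, up to one duality rule in the case of AX and CUT. Further duality rules then lead from $\vdash\Gamma^\perp,\Delta$ back to $\Gamma\vdash\Delta$.

Both translations are computable, preserve validity for every $p$, and introduce no cuts. The results below therefore hold equally for the two-sided calculus.

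## 4 Cut-elimination and its consequences

**Theorem 4.1 (Cut-elimination).** *There is an algorithm that, given a sequent $\Sigma$, returns a cut-free proof $\pi_\Sigma$ of $\Sigma$ such that*

$$|\pi|_p\le|\pi_\Sigma|_p\qquad\text{for every proof $\pi$ of $\Sigma$ and every } 0<p\le\infty.$$

*In particular, provability is the same with and without CUT, and $\pi\mapsto\pi_\Sigma$ eliminates cuts effectively without decreasing validity.*

By (1) and the monotonicity of $h_p$, it suffices to prove the inequality for $p=1$. We fix $p=1$ until the end of the proof.

### 4.1 The optimal value

Call a rule instance a **step** if it is neither a CUT nor a MIX with an empty premise. Every sequent is the conclusion of finitely many steps, one of which is EFQ. The premises of a step are strictly smaller than its conclusion. So we can define, by recursion on size,

$$V(\Sigma)=\max\{\text{value of $R$ at $V$ of its premises}\;:\;R\text{ is a step with conclusion }\Sigma\}.$$

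A step attaining this maximum is **optimal**. Choosing optimal steps recursively produces a cut-free proof $\pi_\Sigma$ of validity $V(\Sigma)$. All the numbers involved are rational or $\infty$, so they can be computed and compared exactly. This is the algorithm.

By definition, $V$ respects every step. The only steps concluding $\varnothing$ are EMP and EFQ, so $V(\varnothing)=1$, and $V$ also respects MIX with an empty premise. Only CUT remains.

### 4.2 The cut inequality

**Lemma 4.2.** *For all $\Gamma$, $\Delta$ and $A$, we have $V(\Gamma,A)\,V(\Delta,A^\perp)\le V(\Gamma,\Delta)$.*

*Proof.* We argue by induction on $n=s(\Gamma)+s(A)+s(\Delta)$. Put $x=V(\Gamma,A)$ and $y=V(\Delta,A^\perp)$, and let $R$ and $S$ be optimal steps for these two sequents. Both the claim and $n$ are unchanged when $(\Gamma,A)$ is exchanged with $(\Delta,A^\perp)$. Up to this symmetry there are three cases.

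**Case 1: the displayed occurrence of $A$ is a side formula of $R$.** Replace it by $\Delta$ in the conclusion of $R$ and in every premise that inherits it. This gives an instance $R'$ of the same rule, with conclusion $\Gamma,\Delta$. Since $V$ respects $R'$, it suffices to show that the value of $R'$ is at least $xy$.

A premise $\Gamma',A$ that inherits the occurrence has $s(\Gamma')<s(\Gamma)$. By induction,

$$V(\Gamma',\Delta)\ge V(\Gamma',A)\,y.$$

For MIX, $\otimes$ and $⅋$, exactly one premise inherits the occurrence, and the value is the product over the premises. For $\lor$ and $\land$, both premises inherit it, and (H) applies. Either way, $R'$ has value at least $xy$. The remaining rules with side formulae are $\top$ and EFQ. For these, $R'$ has the same value $x\in\{0,\infty\}$ as $R$, and $x\ge xy$.

**Case 2: $R$ is AX.** Then $\Gamma=A^\perp$ and $x=1$, so $xy=V(\Gamma,\Delta)$.

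**Case 3: $R$ and $S$ are the logical rules introducing $A$ and $A^\perp$.** No logical rule introduces a literal or $\bot$. By symmetry we may therefore assume that $A$ is $\mathbf 1$, a tensor or a disjunction.

- If $A=\mathbf 1$, then $\Gamma=\Delta=\varnothing$ and $xy=1=V(\varnothing)$.

- If $A=B\otimes C$, then $R$ splits $\Gamma$ as $\Gamma_1,\Gamma_2$, and
$$\begin{aligned}xy&=V(\Gamma_1,B)\,V(\Gamma_2,C)\,V(\Delta,B^\perp,C^\perp)\\&\le V(\Gamma_1,B)\,V(\Gamma_2,\Delta,B^\perp)\\&\le V(\Gamma,\Delta).\end{aligned}$$
The two inequalities are the induction hypothesis, at sizes $n-s(\Gamma_1)-1$ and $n-s(C)-1$.

- If $A=B\lor C$, then
$$xy=\bigl(V(\Gamma,B)\oplus^1V(\Gamma,C)\bigr)\bigl(V(\Delta,B^\perp)\oplus^{-1}V(\Delta,C^\perp)\bigr).$$
By induction, $V(\Gamma,B)V(\Delta,B^\perp)$ and $V(\Gamma,C)V(\Delta,C^\perp)$ are both at most $V(\Gamma,\Delta)$. Lemma 2.1 gives $xy\le V(\Gamma,\Delta)$. ∎

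*Proof of Theorem 4.1.* By §4.1 and Lemma 4.2, $V$ respects every rule instance. By (2), every proof $\pi$ of $\Sigma$ satisfies $|\pi|_1\le V(\Sigma)=|\pi_\Sigma|_1$. ∎

### 4.3 Consequences

**Corollary 4.3.** *For every sequent $\Sigma$ and every $0<p\le\infty$, provability is attained and equals*

$$|\Sigma|_p=h_p(V(\Sigma)),$$

*where $V(\Sigma)\in\mathbb Q_{\ge0}\cup\{\infty\}$ is computable from $\Sigma$. Hence $|\bot|_p=0$, and $|\Sigma|_p\to|\Sigma|_\infty$ as $p\to\infty$.*

*Proof.* The formula follows from Theorem 4.1 and (1). The only step concluding $\bot$ is EFQ, so $V(\bot)=0$. Finally, $h_p\to h_\infty$ pointwise. ∎

This recovers the consistency, decidability and approximation theorems of [3, §4], and gives the exact dependence of provability on $p$.

**Example 4.4.** The sequent $a\lor a\vdash a$ translates to $a^\perp\land a^\perp,\,a$. Its only step of positive value is $\land$, which gives $1\oplus^{-1}1=1/2$. So its provability is exactly $2^{-1/p}$.

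## 5 Grounded completeness and adequacy

Fix any $0<p\le\infty$ and a valuation $v$ of the propositional variables in $[0,\infty]$. The **grounded theory** $\mathbb T_v$ of [3, §5.2] adds the following rules to Table 1:

- MIX\*, which has the premises and conclusion of MIX and the value $x\otimes^*y$;
- for each variable $a$, axioms concluding $a$ and $a^\perp$, with values $v(a)$ and $v(a)^*$.

The **interpretation** $[\![A]\!]\in[0,\infty]$ reads $a,a^\perp,\mathbf 1,\bot,\top$ as $v(a),v(a)^*,1,0,\infty$. It reads $\otimes,⅋,\lor,\land$ as multiplication, $\otimes^*,\oplus^p,\oplus^{-p}$, respectively. By induction, $[\![A^\perp]\!]=[\![A]\!]^*$. For a sequent $\Sigma$, put

$$g(\Sigma)=\prod_{A\in\Sigma}[\![A]\!]^*,\qquad W(\Sigma)=g(\Sigma)^*.$$

Then $W(\varnothing)=1$, $W(A)=[\![A]\!]$ and $W(\Gamma,\Delta)=W(\Gamma)\otimes^*W(\Delta)$. Applying (D) twice gives

$$x\le W(\Gamma,A)\iff x\,g(\Gamma)\le[\![A]\!]. \tag{3}$$

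**Theorem 5.1 (Grounded completeness).** *The provability of any sequent $\Sigma$ in $\mathbb T_v$ is $W(\Sigma)$, and a cut-free proof attains it. In particular, the provability of a formula $\varphi$ is $[\![\varphi]\!]$.*

*Proof.* The bound (2) applies to $\mathbb T_v$ as well, so we first check that $W$ respects every rule.

Equality holds for EMP, $\mathbf 1$, $⅋$, MIX\* and the new axioms, and EFQ is trivial. The rules AX and $\top$ are immediate from (3). For MIX, we have $xy\,x^*y^*\le1$, so $xy\le x\otimes^*y$ by (D). For the other rules, let $x$ and $y$ be the values of $W$ on the premises.

- For $\otimes$, (3) gives $x\,g(\Gamma)\le[\![A]\!]$ and $y\,g(\Delta)\le[\![B]\!]$. Multiplying gives $xy\,g(\Gamma,\Delta)\le[\![A\otimes B]\!]$, and (3) concludes.
- For CUT, the same computation gives $xy\,g(\Gamma,\Delta)\le[\![A]\!][\![A]\!]^*\le1$, and (D) concludes.
- For $\lor$ and $\land$, (3) and (H) give $(x\oplus^{\pm p}y)\,g(\Gamma)\le[\![A]\!]\oplus^{\pm p}[\![B]\!]$, and (3) concludes.

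For attainment, use induction on size. Prove $\varnothing$ by EMP. Split a sequent with at least two formulae into two nonempty parts by MIX\*. Prove a single formula by its axiom or logical rule with no side formulae, using EFQ for $\bot$. In each case the premises are smaller, and the value at $W$ of the premises equals $W$ of the conclusion. ∎

Now consider a network $f_\theta$, an input $x$ and a label vector $\hat y$. A **specification** $\varphi$ is a formula in variables $\ulcorner y_i\urcorner$ and $\ulcorner\hat y_i\urcorner$. Its theory [3, §6.1] is $\mathbb T_v$, where

$$v(\ulcorner y_i\urcorner)=e^{-f_\theta(x)_i},\qquad v(\ulcorner\hat y_i\urcorner)=\hat y_i.$$

Its **loss** $L_p(\varphi)\in[-\infty,\infty]$ reads these variables as $f_\theta(x)_i$ and $-\log\hat y_i$. It reads the constants and connectives as those of $[0,\infty]$, transported along the bijection $-\log$. For example, $\otimes$ becomes addition, and for finite $p$ the connective $\land$ becomes $(r,t)\mapsto\frac1p\log(e^{pr}+e^{pt})$.

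**Corollary 5.2 (Adequacy).** *For every specification $\varphi$ and every $0<p\le\infty$, the provability of $\varphi$ in $\mathbb T_v$ is $e^{-L_p(\varphi)}$.*

*Proof.* By induction on $\varphi$, we have $L_p(\varphi)=-\log[\![\varphi]\!]$. Apply Theorem 5.1. ∎

The argument in [3] passes through softales, their classifying construction, and a duality lemma for provability. None of these is needed here, and neither is Section 4.

## 6 Conclusions

Cut-elimination and adequacy for $p$QLL have the same proof pattern: one function bounds every proof, and a cut-free proof attains the bound. For the pure calculus, that function is a rational-valued recursion that serves all hardnesses at once. For grounded theories, it is the real-valued semantics itself.

Our algorithm builds an optimal proof from the conclusion alone. This gives effective cut-elimination, but it says nothing about the behaviour of local cut reductions, which a computational interpretation of $p$QLL would require. We have also left aside completeness for general softales [3, §5.1], which is a separate construction.
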